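\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the lower bound for the polynomial Jacobsthal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $f\in\mathbb Z[x]$, let $j_f(N)$ be the largest $m$ such that some translate of the sequence $f(1),\ldots,f(m)$ contains no number coprime to $N$. Kalmynin and Konyagin obtained a Rankin-type lower bound for $j_f(P(y))$, where $P(y)$ is the product of the primes up to $y$. We give a short self-contained proof of their bound, with no appeal to the fundamental lemma of sieve theory, Chebotarev's theorem or the prime number theorem. For some polynomials the same argument gains a power of $\ln\ln y$.
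\end{abstract}

\section{Introduction and main results}

For a positive integer $N$, the Jacobsthal function $j(N)$ measures how many consecutive integers can each have a prime factor in common with $N$. The case relevant to gaps between primes is $N=P(y)=\prod_{p\le y}p$. Refining a construction of Erd\H{o}s \cite{Er}, Rankin \cite{Ra} showed that
\[
j(P(y))\gg y\,\frac{\ln y\ln\ln\ln y}{(\ln\ln y)^2}.
\]
Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} gained a further factor $\ln\ln y$. An account of more recent progress is given in \cite{Fr}.

Kalmynin and Konyagin \cite{KK} extended the problem to polynomial sequences. For a non-constant $f\in\mathbb Z[x]$ put
\[
j_f(N)=\sup\{m:\text{ there is }x\in\mathbb N\text{ with }(x+f(i),N)>1\text{ for }i=1,\ldots,m\}.
\]
Their estimate depends on three invariants of $f$. Two of them, $\ell_f$ and $h_f$, count the linear and the non-linear irreducible factors of $f$ over $\mathbb Q$, without multiplicity. The third describes the largest fibres of $f$ modulo primes.

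\begin{definition}
Let $M_p(f)=\max_{b\in\mathbb F_p\setminus\{0\}}|\{t\in\mathbb F_p:f(t)=b\}|$. We write $M(f)$ for the constant in the relation
\begin{equation}\label{M}
\sum_{p\le X}\frac{M_p(f)}{p}=M(f)\ln\ln X+O(1)\qquad(X\ge2).
\end{equation}
\end{definition}

Like the original proof of the lower bound, ours uses nothing about $M(f)$ beyond \eqref{M}. The existence of this constant for every $f$, and its value in terms of Galois groups, form a separate result \cite[Theorem 2]{KK}, which we do not revisit. Throughout, implied constants may depend on $f$.

\begin{theoremm}[{\cite[Theorem 1]{KK}}]
For $y\ge19$ one has $j_f(P(y))\gg B_f(y)$, where
\[
B_f(y)=y(\ln y)^{\ell_f-1}\left(\frac{(\ln\ln y)^2}{\ln\ln\ln y}\right)^{h_f}\left(\frac{\ln y\ln\ln\ln y}{(\ln\ln y)^2}\right)^{M(f)}.
\]
\end{theoremm}

Since $\ln P(y)\asymp y$, for large $y$ one may equally write $B_f(\ln P(y))$ here. The purpose of this note is to prove the theorem more simply. The argument yields a slightly stronger statement.

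\begin{theorem}\label{main}
Let $f\in\mathbb Z[x]$ be non-constant and let $\delta_f=\max(0,M(f)-\ell_f-h_f)$. Then for $y\ge19$
\[
j_f(P(y))\gg B_f(y)(\ln\ln y)^{\delta_f}\ge B_f(y).
\]
\end{theorem}

\begin{remark}
The exponent $\delta_f$ can be positive. For $f=x^3+x$ we have $\ell_f=h_f=1$, while $M(f)=3$ by \cite[Section 3]{KK}, because $f$ has two distinct critical values. So in this case the bound improves by a factor $\ln\ln y$.
\end{remark}

The proof in \cite{KK}, the only earlier one known to us, draws on the fundamental lemma of sieve theory, an estimate for smooth numbers, the effective Chebotarev theorem and the prime number theorem. It forces the linear factors of $f$ to take prime or smooth values, and then examines three families of forbidden residues in turn.

We keep the Erd\H{o}s--Rankin framework but do not ask for prime values. The case analysis is replaced by one observation: a non-zero integer of size at most $yz_0$ with a prime factor above $y$ has no prime factor in $(z_0,y]$. This leaves the primes up to $z_0$ free, and they supply the additional factor. The sieve bound is obtained from a single mean square. Finally, the length of the sequence is defined in terms of that bound, so there are no large constants to balance.

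The results used without proof are the elementary estimates of Chebyshev and Mertens,
\[
\pi(X)\asymp\frac X{\ln X},\qquad \sum_{p\le X}\frac{\ln p}p=\ln X+O(1),\qquad \sum_{p\le X}\frac1p=\ln\ln X+O(1),
\]
and two textbook facts on number fields. These are stated in the proof of Lemma~\ref{roots} and are needed only when $h_f>0$.

\section{Proof of the main theorem}

Suppose that residues $x_p \bmod p$ have been assigned to some primes. Call an integer $i$ \emph{covered} if $p\mid f(i)+x_p$ for one of these primes. If the primes up to $Y$ cover all positive integers $i\le m$, then the Chinese remainder theorem gives $j_f(P(Y))\ge\lfloor m\rfloor$. The uncovered integers will be counted by the following form of Selberg's sieve.

\begin{lemma}\label{sieve}
Let $\kappa\ge1$, $y\ge2$ and $m\ge\sqrt y$, and let $S$ be a set of positive integers not exceeding $m$. Suppose that, for each prime $p\le y$, the set $S$ avoids a set $\Omega_p$ of $g(p)\le\kappa$ residue classes modulo $p$. Then
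\[
|S|\ll_\kappa m\exp\Big(-\sum_{p\le y}\frac{g(p)}p\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $y$ is large in terms of $\kappa$. Let $Q$ be the product of the primes with $2\kappa<p\le y^{1/(20\kappa)}$. The other primes $p\le y$ contribute $O_\kappa(1)$ to the sum in the statement. For $p\mid Q$ put
\[
w(p)=\frac{g(p)}{p-g(p)},\qquad
\phi_p(n)=\begin{cases}-1&\text{if }n\bmod p\in\Omega_p,\\ w(p)&\text{otherwise.}\end{cases}
\]
Then $|\phi_p|\le1$, the mean of $\phi_p$ over a period is $0$, and the mean of $\phi_p^2$ is $w(p)$. For $d\mid Q$ let $w(d)=\prod_{p\mid d}w(p)$ and $\phi_d=\prod_{p\mid d}\phi_p$. The function $\phi_d\phi_e$ has period $de$. By the Chinese remainder theorem, its mean is $w(d)$ if $d=e$ and $0$ otherwise.

Let $\mathcal D=\{d\mid Q:d\le y^{1/8}\}$ and $H=\sum_{d\in\mathcal D}w(d)\ge1$. Since $\phi_d(n)=w(d)$ for $n\in S$,
\[
|S|H^2\le\sum_{n\le m}\Big(\sum_{d\in\mathcal D}\phi_d(n)\Big)^2
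=mH+O\Big(\sum_{d,e\in\mathcal D}de\Big)=mH+O(\sqrt y).
\]
Thus $|S|\ll m/H$. Now compare $H$ with the complete sum $Z=\sum_{d\mid Q}w(d)=\prod_{p\mid Q}(1-g(p)/p)^{-1}$. The multiples of a prime $p\mid Q$ contribute $Zg(p)/p$ to this sum, so
\[
(Z-H)\frac{\ln y}8\le\sum_{d\mid Q}w(d)\ln d=Z\sum_{p\mid Q}\frac{g(p)\ln p}p\le Z\Big(\frac{\ln y}{20}+O(\kappa)\Big).
\]
For large $y$ it follows that $H\ge Z/2\ge\frac12\exp\big(\sum_{p\mid Q}g(p)/p\big)$.
\end{proof}

We also need the average of $r_p(f)$, the number of distinct roots of $f$ in $\mathbb F_p$.

\begin{lemma}\label{roots}
For a non-constant $f\in\mathbb Z[x]$ and $X\ge2$,
\[
\sum_{p\le X}\frac{r_p(f)}p=(\ell_f+h_f)\ln\ln X+O(1).
\]
\end{lemma}

\begin{proof}
Coprime polynomials have a common root modulo only finitely many primes, so we may assume that $f$ is irreducible. Let $K$ be the field generated by one root of $f$. We use two theorems of Dedekind \cite[Theorem 27 and Chapter 7]{Mar}. First, for all but finitely many $p$, the number of prime ideals of norm $p$ in $K$ is $r_p(f)$. Second, $s\zeta_K(1+s)$ tends to a finite positive limit as $s\to0+$. Taking the logarithm of the Euler product for $\zeta_K$, in which prime ideals of higher degree and higher powers contribute $O(1)$, we get
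\[
\sum_p\frac{r_p(f)}{p^{1+s}}=\ln\frac1s+O(1)\qquad(0<s\le2).
\]
Take $s=1/\ln X$. As $r_p(f)$ is bounded, this series differs from the sum in the statement by
\[
\ll\sum_{p\le X}\frac{1-p^{-s}}p+\sum_{p>X}\frac1{p^{1+s}}
\le s\sum_{p\le X}\frac{\ln p}p+\sum_{j\ge1}e^{-j}\sum_{X^j<p\le X^{j+1}}\frac1p\ll1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $j_f(P(y))\ge1$, it suffices to treat large $y$. We drop $f$ from the notation $\ell,h,\delta,M,M_p,r_p$. The $\ell$ linear factors $k(x)$ of $f$ are taken to be primitive in $\mathbb Z[x]$, so that $k(i)\mid f(i)$ for every integer $i$.

Both $r_p$ and $M_p$ are at most $\deg f$ unless $p$ divides the leading coefficient of $f$. Hence we can fix $\kappa\ge1$ with $r_p\le\kappa$ and $M_p+\ell\le\kappa$ for all $p$. Put
\[
z_0=(\ln y)^\kappa,\qquad \tau=\frac{(\kappa+3)\ln\ln y}{\ln y},\qquad z_1=(\ln\ln y)^{1/\tau},
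\]
so that $z_0<z_1<y$ and $\tau<1/4$. Define
\[
g(p)=\begin{cases}\max(r_p,M_p)&\text{for }p\le z_0,\\ M_p+\ell&\text{for }z_0<p\le z_1,\\ r_p&\text{for }z_1<p\le y,\end{cases}
\]
and
\[
V=\exp\Big(\sum_{p\le y}\frac{g(p)}p\Big),\qquad m=\frac{yV}{\ln y}.
\]
Since $0\le g(p)\le\kappa$, we have $1\le V\ll z_0$. Therefore $m\ge\sqrt y$, and $|k(i)|\le yz_0$ for every linear factor $k$ and all $1\le i\le m$.

We cover the positive integers $i\le m$ in two steps. In the first step we take $x_p=0$ for $z_1<p\le y$. For $p\le z_1$ we choose $x_p$ so that $f+x_p$ has as many roots modulo $p$ as possible, subject to $x_p\not\equiv0$ when $p>z_0$. We claim that $O(y/\ln y)$ integers $i\le m$ remain uncovered.

Call $i$ \emph{exceptional} if, for some linear factor $k$, the number $|k(i)|$ is zero or $z_1$-smooth, that is, free of prime factors above $z_1$. By Rankin's trick, the number of positive $z_1$-smooth integers up to $yz_0$ is at most
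\[
\sum_{n\ z_1\text{-smooth}}\Big(\frac{yz_0}n\Big)^{1-\tau}
\le y^{1-\tau}z_0\prod_{p\le z_1}\big(1-p^{\tau-1}\big)^{-1}
\ll\frac y{(\ln y)^3}\exp\Big(\sum_{p\le z_1}\frac{p^\tau}p\Big).
\]
As $z_1^\tau=\ln\ln y$, convexity of the exponential gives $p^\tau\le1+(\ln\ln y)\ln p/\ln z_1$ for $p\le z_1$. By Mertens' estimates, the last sum is then at most $2\ln\ln y+O(1)$. Each $k$ is injective, so there are $O(y/\ln y)$ exceptional $i\le m$.

Let $S$ be the set of $i\le m$ that are neither covered nor exceptional. We check that $S$ avoids $g(p)$ classes modulo each $p\le y$. It avoids the roots of $f+x_p$, and this is enough unless $z_0<p\le z_1$. For such $p$ we need $\ell$ further classes. Let $i\in S$ and let $k$ be a linear factor. Then $k(i)$ is non-zero and has a prime factor $q>z_1$. Since $q\mid f(i)$ and $i$ is not covered, we must have $q>y$. So $pq>yz_0\ge|k(i)|$, and consequently $p\nmid k(i)$. Thus $S$ avoids the roots of the $\ell$ linear factors modulo $p$. These are $\ell$ distinct classes because $p>z_0$ is large, and none is a root of $f+x_p$ because $x_p\not\equiv0$. Lemma~\ref{sieve} now gives $|S|\ll m/V=y/\ln y$, which proves the claim.

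In the second step we give each uncovered $i\le m$ its own prime $p>y$ and set $x_p=-f(i)$. By Chebyshev's estimate, the interval $(y,Cy]$ contains enough primes for this, with a constant $C$ depending only on $f$. Hence
\begin{equation}\label{cover}
j_f(P(Cy))\ge\lfloor m\rfloor\gg\frac{yV}{\ln y}.
\end{equation}

It remains to estimate $V$. Apply \eqref{M}, Lemma~\ref{roots} and Mertens' estimate to the ranges in the definition of $g$. Since $\max(\ell+h,M)=\ell+h+\delta$, we obtain
\begin{align*}
V&\gg(\ln z_0)^{\ell+h+\delta}\Big(\frac{\ln z_1}{\ln z_0}\Big)^{M+\ell}\Big(\frac{\ln y}{\ln z_1}\Big)^{\ell+h}\\
&=(\ln z_0)^\delta(\ln y)^\ell\Big(\frac{\ln y\ln z_0}{\ln z_1}\Big)^h\Big(\frac{\ln z_1}{\ln z_0}\Big)^M.
\end{align*}
Here $\ln z_0\asymp\ln\ln y$ and $\ln z_1\asymp\ln y\ln\ln\ln y/\ln\ln y$. So \eqref{cover} gives
\[
j_f(P(Cy))\gg B_f(y)(\ln\ln y)^\delta.
\]
Replacing $y$ by $y/C$ changes the right-hand side by a bounded factor, and the theorem follows.
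\end{proof}

\section{Acknowledgements}

The argument is built from earlier ideas. The covering scheme is that of Erd\H{o}s \cite{Er} and Rankin \cite{Ra}, and the count of smooth numbers is Rankin's. Choosing the largest non-zero fibres of $f$, and sieving by them together with the roots of the linear factors, is due to Kalmynin and Konyagin \cite{KK}. For linear $f$, the variant in which the smallest primes are not given the zero class appears in \cite{MP} and \cite[Section 2]{May}. Lemma~\ref{sieve} is Selberg's method \cite{Se}, written with the orthogonal functions familiar from the large sieve (compare \cite[Chapter 2]{Ko}), and the comparison of $H$ with $Z$ is a standard device. The approach to Lemma~\ref{roots} through Dirichlet series goes back to Kronecker \cite{Kr}.

\end{document}
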